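\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Pan{\P^{1,\mathrm{an}}_K}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\title[Multipliers and the postcritical median]{Multipliers of degenerating rational maps and the postcritical median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

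\begin{abstract}
We give a short proof of Gong's dichotomy: along a degenerating sequence of complex rational maps, either most multipliers stay bounded or most explode at the scale of the resultant. Explosion follows from a concentration inequality for a single complex map, which also gives the sharp rate. Boundedness follows by minimizing one convex function on a tree. No non-Archimedean ergodic theory is used. We also reprove that there are at most $2d-2$ non-trivial multiplier scales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\ge2$, and let $\Rat_d(\C)$ be the space of complex rational maps of degree $d$. Write $f\in\Rat_d(\C)$ as $[P:Q]$, where $P,Q$ are forms of degree $d$ whose largest coefficient has modulus $1$. Set $|\Res(f)|=|\Res(P,Q)|$ and
\[
|\res([f])|=\sup_{A\in\PGL_2(\C)}|\Res(A^{-1}\circ f\circ A)|,
\qquad r(f)=-\log|\res([f])|.
\]
A sequence $(f_n)$ \emph{degenerates} if its conjugacy classes leave every compact subset of moduli space. The sets $\{|\Res|\ge\delta\}$, $\delta>0$, are compact, so in that case $r(f_n)\to\infty$.

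Let $\Fix(f^l)$ be the list of the $d^l+1$ fixed points of $f^l$, repeated with multiplicity. For $p\in\Fix(f^l)$, put
\[
\lambda(f,p)=\tfrac1l\log^+|(f^l)'(p)|.
\]
We denote by $\chi_f>0$ the Lyapunov exponent of the equilibrium measure.

\medskip

Degeneration forces some multiplier to explode for quadratic maps \cite{Mil93} and for polynomials \cite{DM08}. It does not in general, as flexible Latt\`es maps show, and Luo \cite{Luo22} analyzed degenerations with bounded multipliers. For meromorphic families, Favre and Rivera-Letelier \cite{FRL25} and Favre \cite{Fav25} proved that either all multipliers are bounded or most explode. Gong \cite{Gon25} obtained the following version for sequences.

Fix a non-principal ultrafilter $\omega$ on $\N$. Let $\mathrm P_l$ be the set of sequences $(p_n)$ with $p_n\in\Fix(f_n^l)$, taken up to equality $\omega$-almost surely. Counted with multiplicity, it has $d^l+1$ elements.

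\begin{introthm}\label{thm:A}
Let $(f_n)$ be a degenerating sequence in $\Rat_d(\C)$, and set $r_n=r(f_n)$ and $\chi=\lim_\omega\chi_{f_n}/r_n$. Then $0\le\chi<\infty$, and we have the following alternative.
\begin{enumerate}
\item If $\chi>0$, then for every $\alpha\in(0,\chi)$,
\[
\lim_{l\to\infty}d^{-l}\,\#\{(p_n)\in\mathrm P_l:\lambda(f_n,p_n)>\alpha r_n\ \ \omega\text{-a.s.}\}=1.
\]
\item If $\chi=0$, then $d\ge4$ and, for all large $l$,
\[
\#\{(p_n)\in\mathrm P_l:\lambda(f_n,p_n)<\log(d-1)\ \ \omega\text{-a.s.}\}\ge d^l-(d-1)^l.
\]
\end{enumerate}
\end{introthm}

\begin{rmk}
In \cite{Gon25}, part (1) is proved for $\alpha<\chi/2$, and part (2) is stated with some constants $C>0$ and $m<d$ in place of $\log(d-1)$ and $d-1$. There $\chi$ is misprinted as a product; the proof uses the quotient above. Our range of $\alpha$ is sharp: for $\alpha>\chi$, the same argument shows that the limit in (1) is $0$.
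\end{rmk}

A \emph{scale} is a sequence in $(0,1]$, where two sequences are identified if the $\omega$-limit of their ratio lies in $(0,\infty)$. The constant sequence is the \emph{trivial} scale. The \emph{multiplier scale} of $(p_n)\in\mathrm P_l$ is the class of $1/(1+\lambda(f_n,p_n))$. The second result of \cite{Gon25} is the following.

\begin{introthm}\label{thm:B}
A sequence in $\Rat_d(\C)$ has at most $2d-2$ non-trivial multiplier scales, all periods taken together. Hence it has at most $2d-1$ multiplier scales.
\end{introthm}

Gong's proof of Theorem~\ref{thm:A} passes to a limit map over a non-Archimedean field and then invokes three substantial results:
\begin{itemize}
\item the convergence of Lyapunov exponents \cite{FG25};
\item the construction of repelling cycles by Pesin theory when the exponent is positive \cite{FRL25,Fav25};
\item the classification of maps with zero exponent, which rests on a rigidity theorem for the equilibrium measure \cite{FRL25} (see also \cite{Luo22}).
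\end{itemize}
We use none of them. Part (1) follows at once from an inequality for one complex map.

\begin{introthm}\label{thm:C}
There is a constant $C_d$ such that, for all $f\in\Rat_d(\C)$ and $l\ge1$,
\[
\frac1{d^l+1}\sum_{p\in\Fix(f^l)}|\lambda(f,p)-\chi_f|\le C_d\,\frac{1+|r(f)|}{\sqrt l}.
\]
\end{introthm}

For part (2), we give weight $d^{-k}$ to the $k$-th image of each critical point of the limit map $\phi$. This defines a measure $\nu$ of mass $2$. The mean distance to $\nu$, suitably normalized, is a convex function $H$ on the Berkovich tree, and we show that
\[
\frac1d\sum_{\phi(y)=x}H(y)=H(x)+\chi .
\]
If $\chi=0$, the set where $H$ is minimal is therefore backward invariant. This set is the median of $\nu$, so it is a point or a segment. A point would contradict degeneration. Along a segment the iterates of $\phi$ are close to monomials, and their multipliers can be read off.

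The Green function identities of \S\ref{sec:green} are known; see \cite{DeM03,Oku15,GOV19}. Gauthier, Okuyama and Vigny \cite[Theorem~3.1]{GOV19} estimate the \emph{mean} of $\lambda(f,p)-\chi_f$, and the second step in the proof of Theorem~\ref{thm:C} is their argument, which relies on an idea of Przytycki \cite{Prz93}. The limit map comes from \cite{Luo22,FG25}, and formula \eqref{eq:tame} is central to \cite{FRL25}. Minimizing a convex function on the tree recalls Rumely's work on the resultant \cite{Rum15}. The final count of periodic points follows the plan of \cite{Gon25}. So does the proof of Theorem~\ref{thm:B}, with a comparison of monomials in place of valuation theory. To our knowledge, Theorem~\ref{thm:C} and the median argument are new.

\section{Dynamics of a complex rational map}

In this section we fix $f\in\Rat_d(\C)$ and put $R=1+\bigl|\log|\Res(f)|\bigr|$. Constants in $O(\cdot)$ depend only on $d$. Sums over preimages, fixed points and critical points count multiplicities, and $c$ always runs over the $2d-2$ critical points of $f$.

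\subsection{The Green function}\label{sec:green}
Let $\mathbf f=(P,Q)$ be the normalized lift of $f$. If $Z,W\in\C^2$ are unit vectors representing $z,w$, the chordal distance and the spherical derivative are
\[
[z,w]=|Z\wedge W|,\qquad f^\#(z)=\frac{|\det D\mathbf f(Z)|}{d\,\|\mathbf f(Z)\|^2}.
\]
The identities $\Res(P,Q)\,z_i^{2d-1}=A_iP+B_iQ$ give $\log\|\mathbf f(Z)\|=O(R)$. Hence $\sup\log f^\#\le O(R)$, and $\gamma(z)=\lim_k d^{-k}\log\|\mathbf f^k(Z)\|$ is a continuous function of size $O(R)$.

Let $\sigma$ be the spherical probability measure, and normalize the Laplacian by $\Delta\log[\cdot,w]=\delta_w-\sigma$. The equilibrium measure is $\mu=\sigma+\Delta\gamma$. It is invariant and satisfies $f^*\mu=d\mu$, and
\[
0<\chi_f=\int\log f^\#\,d\mu\le O(R).
\]
Put
\[
g(z,w)=g_w(z)=-\log[z,w]+\gamma(z)+\gamma(w),
\]
so that $\Delta g_w=\mu-\delta_w$. The function $w\mapsto\int g_w\,d\mu$ is harmonic, hence constant. Integrating it against $\sigma$ shows that this constant is $O(R)$. We add a constant to $\gamma$ so that $\int g_w\,d\mu=0$; we still have $\gamma=O(R)$. Fix $M=O(R)$ with $M>0$ and $g\ge-M$.

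Suppose that $u\colon\P^1(\C)\to[-\infty,\infty)$ is continuous and $\Delta u=\theta-s\mu$, where $\theta$ is a positive measure of mass $s$. Then
\begin{equation}\label{eq:riesz}
u=\int u\,d\mu-\int g_w\,d\theta(w),
\end{equation}
because the two sides have the same Laplacian and the same mean.

\begin{lemma}\label{lem:green}
Let $F=f^l$ and $\Lambda=\log f^\#+2\gamma-2\gamma\circ f$. Then
\begin{align}
\sum_{f(y)=w}g(z,y)&=g(f(z),w),\label{eq:a}\\
\Lambda&=\chi_f-\sum_cg_c,\label{eq:b}\\
\sum_{p\in\Fix(F)}g(z,p)&=g(F(z),z).\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
The function $-g_w\circ f$ has Laplacian $f^*\delta_w-d\mu$ and mean $0$. The function $\Lambda$ has Laplacian $\sum_c\delta_c-(2d-2)\mu$ and mean $\chi_f$. So \eqref{eq:riesz} gives \eqref{eq:a} and \eqref{eq:b}.

Likewise, $-g(F(z),z)$ has Laplacian $\sum_p\delta_p-(d^l+1)\mu$, so $g(F(z),z)=\kappa+\sum_pg(z,p)$ for a constant $\kappa$. Sum this over $z\in F^{-1}(w)$ and apply \eqref{eq:a} $l$ times to each side. We get $g(F(w),w)=d^l\kappa+\sum_pg(w,p)$. Thus $d^l\kappa=\kappa$, and $\kappa=0$.
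\end{proof}

\subsection{Averages over preimages}
Define $Lu(w)=\frac1d\sum_{f(y)=w}u(y)$. Then $\int Lu\,d\mu=\int u\,d\mu$, and \eqref{eq:a} reads
\begin{equation}\label{eq:Lg}
Lg_a=d^{-1}g_{f(a)}.
\end{equation}
We draw two consequences, one for each half of Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:var}
For every $a\in\P^1(\C)$, we have $\bigl\|\sum_{j=0}^{l-1}g_a\circ f^j\bigr\|_{L^2(\mu)}=O(R\sqrt l)$.
\end{lemma}

\begin{proof}
For $T\ge0$, let $h(T)=\sup_a\int(g_a+M-T)^+d\mu$. This is a non-increasing function with $h(0)=M$. For $t_i\ge0$ one has $\sum(t_i-T)^+\le(\sum t_i-T)^+$. Applying this to the values of $g_a+M$ on a fibre of $f$, and using \eqref{eq:Lg}, we obtain
\[
h(T+(d-1)M)\le h(T)/d.
\]
Hence $\int(g_a+M)^2d\mu\le2\int_0^\infty h\le2dM^2$, and $\|g_a\|_{L^2(\mu)}=O(R)$ for all $a$. By \eqref{eq:Lg} again,
\[
\int g_a\cdot(g_a\circ f^j)\,d\mu=d^{-j}\int g_{f^j(a)}\,g_a\,d\mu=O(d^{-j}R^2).
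\]
Expanding the square of the sum gives the result.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $V_N(z)=\sum_{k=1}^Nd^{-k}\sum_c\log[z,f^k(c)]$. Outside the finite set $\{f^k(c):1\le k\le N+1\}$, we have
\begin{equation}\label{eq:mean}
L(\log f^\#+V_N)=\chi_f+V_{N+1}+O(d^{-N}R).
\end{equation}
\end{lemma}

\begin{proof}
Let $G_N=\sum_{k=1}^Nd^{-k}\sum_cg_{f^k(c)}$. By \eqref{eq:b} and \eqref{eq:Lg},
\[
L(\Lambda-G_N)=\chi_f-G_{N+1}.
\]
The weights in $G_N$ add up to $2-2d^{-N}$. So $G_N=-V_N+2\gamma+\beta+O(d^{-N}R)$, where $\beta=\sum_{k\ge1}d^{-k}\sum_c\gamma(f^k(c))$ is a constant. Substitute this on both sides. Since $L(\gamma\circ f)=\gamma$, the terms in $\gamma$ and $\beta$ cancel.
\end{proof}

\subsection{Concentration of multipliers}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
After a conjugation, we may assume $R\le2+|r(f)|$. Put $F=f^l$, $D=d^l$, and
\[
S=\sum_{j=0}^{l-1}(\Lambda-\chi_f)\circ f^j=-\sum_c\sum_{j=0}^{l-1}g_c\circ f^j.
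\]
For $p\in\Fix(F)$ we have $S(p)=\log|F'(p)|-l\chi_f$. We bound the sum of $S^+=\max(S,0)$ from above, and then the sum of $S$ from below.

\smallskip
\emph{Step 1.} We have $\Delta S\ge-(2D-2)\mu$. The zero function satisfies the same inequality, and hence so does $S^+$. Apply \eqref{eq:riesz} to $S^+$, with $\theta=\Delta S^++(2D-2)\mu$, and sum over $\Fix(F)$. By \eqref{eq:c} and Lemma~\ref{lem:var},
\begin{equation}\label{eq:upper}
\sum_pS^+(p)=(D+1)\int S^+d\mu-\int g(F(w),w)\,d\theta(w)\le O(DR\sqrt l),
\end{equation}
where we used $g\ge-M$.

\smallskip
\emph{Step 2.} Let $E\subset\Fix(F)$ be the set of attracting points. By Fatou's theorem $f$ has at most $2d-2$ attracting cycles, so $\#E\le(2d-2)l$. We claim that every critical point $c$ satisfies
\begin{equation}\label{eq:claim}
\sum_{p\notin E}g(c,p)\le O(lR).
\end{equation}
Let $\dist=\arcsin[\cdot,\cdot]$ be the spherical distance, so that $g=-\log\dist+O(R)$. By \eqref{eq:b}, $\log f^\#(z)\le\log\dist(z,c)+O(R)$. By the chain rule, $F$ is therefore $\frac12$-Lipschitz on a closed ball $B$ with centre $c$ and radius $\eta=e^{-O(lR)}$.

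If $\dist(F(c),c)>\eta/2$, then $\sum_pg(c,p)=g(F(c),c)\le O(lR)$ by \eqref{eq:c}. Otherwise $F(B)\subset B$, and $F$ has an attracting fixed point $p_0\in B$. For $z\in B\setminus\{p_0\}$ we then have $\dist(F(z),z)\ge\frac12\dist(z,p_0)$, so that
\[
\sum_{p\ne p_0}g(z,p)=g(F(z),z)-g(z,p_0)\le O(R).
\]
Letting $z\to c$, we get the same bound at $c$. In both cases, deleting the remaining terms with $p\in E$ increases the sum by at most $M\,\#E$. This proves \eqref{eq:claim}.

The map $f$ permutes $\Fix(F)\setminus E$. It preserves multiplicities there, being locally invertible at these points. Hence
\begin{equation}\label{eq:lower}
\sum_{p\notin E}S(p)=-l\sum_c\sum_{p\notin E}g(c,p)\ge-O(l^2R).
\end{equation}

\smallskip
\emph{Step 3.} Since $|S|=2S^+-S$, the bounds \eqref{eq:upper} and \eqref{eq:lower} give $\sum_{p\notin E}|S(p)|=O(DR\sqrt l)$. For $p\notin E$ we have $\lambda(f,p)-\chi_f=S(p)/l$. The points of $E$ contribute $\chi_f\,\#E=O(lR)$ in total. Therefore $\sum_p|\lambda(f,p)-\chi_f|=O(DR/\sqrt l)$.
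\end{proof}

\section{The non-Archimedean limit map}

Let $(f_n)$, $r_n$ and $\chi$ be as in Theorem~\ref{thm:A}. Discarding finitely many terms and conjugating, we assume that $r_n\ge1$ and $-\log|\Res(f_n)|\le r_n+1$. The quantity $R$ attached to $f_n$ is then at most $r_n+2$. In particular, $0\le\chi<\infty$.

\subsection{Construction of the limit map}\label{sec:limit}
For a complex sequence, set $|(z_n)|=\lim_\omega|z_n|^{1/r_n}$. The sequences of finite norm, modulo those of norm zero, form Robinson's field $K$. It is a complete, algebraically closed, non-Archimedean field; see \cite[\S3]{FG25}. Its value group is $\R_{>0}$. Non-zero integers have norm $1$, so the residue characteristic is $0$.

Through unit vectors, a sequence in $\P^1(\C)$ defines a point of $\P^1(K)$, which we call its limit. Every point of $\P^1(K)$ is such a limit. If a sequence of complex forms of fixed degree defines a non-zero form over $K$, then its zeros tend to the zeros of that form, with multiplicities. To see this, write each complex form as a constant times a product of linear forms of norm $1$; the constant is comparable to the norm of the form.

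The normalized lifts of the $f_n$ define two forms over $K$ whose resultant has norm $e^{-1}$. They give a rational map $\phi$ of degree $d$ over $K$. By the previous paragraph, critical points and preimages for $f_n$ tend to those for $\phi$.

\subsection{The Berkovich projective line}
We need only the following textbook facts; see \cite[Chapters~2 and~9]{BR10} and \cite[\S2]{FRL10}.

\begin{itemize}
\item[(B1)] The Berkovich line $\Pan$ is compact and uniquely arcwise connected, and $\P^1(K)$ is dense in it. Each closed disc $\{|z-a|\le s\}$ with $s>0$ defines a point $x=\zeta(a,s)$, and the supremum norm of polynomials on the disc extends to an absolute value $|\cdot|_x$ on $K(z)$. These points form a metric tree $\H$, in which the paths $t\mapsto\zeta(a,e^t)$ are isometric. The group $\PGL_2(K)$ acts on $\H$ transitively and by isometries.

\item[(B2)] A non-constant $\psi\in K(z)$ acts continuously on $\Pan$. We have $\psi^{-1}(\H)=\H$ and $|h|_{\psi(x)}=|h\circ\psi|_x$. The local degrees $\deg_y\psi\ge1$ extend the usual multiplicities and multiply under composition. The measure $\sum_{\psi(y)=x}(\deg_y\psi)\,\delta_y$ has mass $\deg\psi$ and is weakly continuous in $x$.

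\item[(B3)] The map $\psi$ fixes $x_g=\zeta(0,1)$ if and only if its reduction $\tilde\psi$ is non-constant, and then $\deg_{x_g}\psi=\deg\tilde\psi$. We have $\deg\tilde\psi=\deg\psi$ if and only if $|\Res(\psi)|=1$.
\end{itemize}

We write $\zeta_t=\zeta(0,e^t)$. A \emph{direction} at $x\in\H$ is a connected component of $\Pan\setminus\{x\}$. The operator $L$ is defined for $\phi$ as before, with preimages weighted by their local degrees.

\begin{lemma}\label{lem:bad}
No point $x\in\H$ satisfies $\phi^{-1}(x)=\{x\}$.
\end{lemma}

\begin{proof}
Otherwise, (B1)--(B3) give $A\in\PGL_2(K)$ with $|\Res(A^{-1}\phi A)|=1$. Represent $A$ by complex matrices $A_n$. Then $|\Res(A_n^{-1}f_nA_n)|^{1/r_n}$ tends to $1$ along $\omega$. But it is at most $e^{-1}$, by the definition of $r_n$.
\end{proof}

The chordal distance to $v\in\P^1(K)$ and the spherical derivative extend continuously to $\Pan$. On $\H$ they are positive, and are given by $[x,\infty]=1/\max(1,|z|_x)$ and
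\[
[x,v]=\frac{|z-v|_x}{\max(1,|z|_x)\max(1,|v|)},\qquad
\phi^\#(x)=|\phi'|_x\,\frac{\max(1,|z|_x)^2}{\max(1,|\phi|_x)^2}.
\]
The distance from $x_g$ to $x=\zeta(a,s)$ is $\rho(x)=\log\bigl(\max(1,|z|_x)^2/s\bigr)$. We claim that
\begin{equation}\label{eq:tame}
\log\phi^\#=\rho-\rho\circ\phi\quad\text{on }\H .
\end{equation}
This amounts to $|\phi'|_x=s'/s$ when $\phi(x)=\zeta(a',s')$. After affine changes in the source and the target, we may assume $x=\phi(x)=x_g$. The reduction of $\phi$ is then non-constant. Its derivative is non-zero, since the residue characteristic is $0$. Thus $|\phi'|_{x_g}=1$, as required.

\subsection{The postcritical median}
With $c$ running over the critical points of $\phi$, define
\[
\nu=\sum_{k\ge1}d^{-k}\sum_c\delta_{\phi^k(c)}.
\]
This is a purely atomic measure of mass $2$ on $\P^1(K)$.

For $v\in\P^1(K)$, let $b_v=\rho+2\log[\cdot,v]$. Up to an additive constant, $b_v(\zeta(a,s))$ equals $2\log\max(|a-v|,s)-\log s$, or $-\log s$ if $v=\infty$. So $b_v$ has slope $-1$ towards $v$ and slope $+1$ in every other direction. It vanishes at $x_g$, and hence $|b_v|\le\rho$. It follows that
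\[
H=\frac12\int b_v\,d\nu(v)=\rho+\int\log[\cdot,v]\,d\nu(v)
\]
is a finite Lipschitz function on $\H$, convex along segments, and that
\begin{equation}\label{eq:slope}
\text{the slope of $H$ in a direction $U$ is } 1-\nu(U).
\end{equation}

\begin{prop}\label{prop:key}
We have $LH=H+\chi$ on $\H$.
\end{prop}

\begin{proof}
Define $V_N$ for $\phi$ as in Lemma~\ref{lem:mean}. Fix $N$ and a point $w\in\P^1(K)$ outside $\{\phi^k(c):1\le k\le N+1\}$, and write $w$ as the limit of a sequence $(w_n)$. Apply \eqref{eq:mean} to $f_n$ at $w_n$, divide by $r_n$, and take the $\omega$-limit. Only finitely many terms are involved, so by \S\ref{sec:limit} we get
\[
L(\log\phi^\#+V_N)=\chi+V_{N+1}+O(d^{-N})
\]
at $w$, with a constant depending only on $d$. By density and (B2), the same holds on $\H$. There $L\log\phi^\#=L\rho-\rho$ by \eqref{eq:tame}. Since $\rho+V_N\to H$ as $N\to\infty$, the result follows.
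\end{proof}

\begin{prop}\label{prop:segment}
Suppose $\chi=0$. After a M\"obius change of coordinate, there is a non-empty open interval $J\subset\R$ such that $I=\{\zeta_t:t\in\bar J\}$ satisfies $\phi^{-1}(I)\subset I$.
\end{prop}

\begin{proof}
Let $I$ be the set where $H$ is minimal, and assume for now that $I\neq\emptyset$. Since $LH=H$, every preimage of a point of $I$ lies in $I$. By Lemma~\ref{lem:bad}, $I$ is not a single point. Being convex, it contains a non-trivial segment.

At an interior point of this segment, $H$ has slope $0$ in two directions $U_0$ and $U_\infty$. By \eqref{eq:slope}, each has mass $1$. Choose an atom of $\nu$ in each, and send these atoms to $0$ and $\infty$. Let $x\in\H$ be a point off the line $\{\zeta_t\}$. The direction at $x$ that contains this line contains both atoms and at least one of $U_0,U_\infty$. It has mass greater than $1$, so $x\notin I$. Thus $I$ is a closed interval of the line, as asserted.

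\smallskip
It remains to show that $H$ attains its minimum. Suppose first that all atoms of $\nu$ have mass less than $1$. There are closed discs in $K$ of mass greater than $1$, and they are nested, since any two of them meet. Their intersection has mass at least $1$, so it is a closed disc of some radius $s>0$. Its complement has mass at most $1$. So does every open disc of radius $s$, as an increasing union of closed discs of smaller radius. At the corresponding point of $\H$ all slopes of $H$ are non-negative, and by convexity this point is a minimum.

Suppose now that some atom has mass at least $1$. The relation $d\cdot\nu=\phi_*(\nu+\sum_c\delta_c)$ gives, for every $w\in\P^1(K)$,
\[
d\,\bigl(\nu(\{w\})-1\bigr)=\sum_y\bigl(\nu(\{y\})-1\bigr),
\]
where $y$ runs over the \emph{distinct} preimages of $w$. If $\nu(\{w\})>1$, all other atoms have mass less than $1$, and the right side is at most $\nu(\{w\})-1$. This is absurd, so no atom has mass greater than $1$. The identity then shows that the set of atoms of mass $1$ is backward invariant. It has one or two elements, so we may assume that it contains $\infty$ and that $\phi^2$ is a monic polynomial.

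For large $t$, the only preimage of $\zeta_{d^2t}$ under $\phi^2$ is $\zeta_t$, by (B3). Hence $H(\zeta_{d^2t})=H(\zeta_t)$. By \eqref{eq:slope}, $H$ is non-increasing along every ray towards $\infty$. So $H(\zeta_t)$ is constant for large $t$, and this constant is the minimum of $H$.
\end{proof}

\subsection{Monomial annuli}

\begin{prop}\label{prop:annuli}
Suppose $\chi=0$, and let $J$ be as in Proposition~\ref{prop:segment}. For each $l\ge1$, there are disjoint open intervals $J_1<\dots<J_q$ in $J$, integers $k_i$ and elements $\kappa_i\in K^*$ such that:
\begin{enumerate}
\item the map $\tau_i(t)=\log|\kappa_i|+k_it$ sends $J_i$ onto $J$;
\item for $t\in J_i$, we have
\begin{equation}\label{eq:factor}
\phi^l(z)=\kappa_iz^{k_i}\prod_{|a|<e^t}(1-a/z)^{\pm1}\prod_{|b|>e^t}(1-z/b)^{\pm1},
\end{equation}
where $a$ and $b$ together run over all zeros and poles of $\phi^l$;
\item $\sum_i|k_i|=d^l$ and $2^l\le|k_i|\le(d-2)^l$.
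\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi=\phi^l$, so that $\psi^{-1}(I)\subset I$. Suppose $\psi(\zeta_t)=\zeta_s$ with $s\in J$. Then $\psi$ has no zero or pole $a$ with $|a|=e^t$. Indeed, the image of the arc from $a$ to $\zeta_t$ would join $0$ or $\infty$ to $\zeta_s$. It would contain a point of $I\setminus\{\zeta_s\}$, which would then have a preimage outside $I$.

Let $\Omega$ be the maximal open interval around $t$ that contains no $\log|a|$, for $a$ a zero or pole of $\psi$. On $\Omega$ we have a factorization \eqref{eq:factor} with some $\kappa$ and $k$. Put $\tau(t')=\log|\kappa|+kt'$. If $\log|u|\in\Omega$, the map $\psi(uz)/(\kappa u^k)$ has reduction $z^k$. For $|u|=e^t$ this map fixes $x_g$, because $|\kappa u^k|=|\psi|_{\zeta_t}=e^s$. By (B3), we deduce that $k\ne0$, and that $\psi(\zeta_{t'})=\zeta_{\tau(t')}$ with local degree $|k|$ for all $t'\in\Omega$.

By continuity, $\psi(\zeta_{t'})=\zeta_{\tau(t')}$ also holds at the finite endpoints of $\Omega$. By the first paragraph, $\tau$ sends these endpoints outside $J$. So the interval $\tau^{-1}(J)$ lies in $\Omega$, and by backward invariance it lies in $J$. The intervals obtained in this way are the $J_i$. Each carries exactly one preimage of $\zeta_s$, and every preimage arises. This proves (1), (2) and $\sum|k_i|=d^l$.

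Now take $l=1$. If $q=1$, then $\tau_1^{-1}$ is a contraction of $\bar J$. We have $\phi^{-1}(\zeta_s)=\{\zeta_{\tau_1^{-1}(s)}\}$ for $s\in J$, and by (B2) for $s\in\bar J$. The fixed point of the contraction then contradicts Lemma~\ref{lem:bad}. So $J$ contains at least two disjoint affine copies of itself. It is therefore bounded, and all $|k_i|\ge2$. Since $q\ge2$ and $\sum|k_i|=d$, we also get $|k_i|\le d-2$. The bounds for general $l$ follow because local degrees multiply.
\end{proof}

\section{Proof of the main results}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose $\chi>0$. Enumerate $\Fix(f_n^l)$ as $p_{0,n},\dots,p_{d^l,n}$, and let $\lambda_i=\lim_\omega\lambda(f_n,p_{i,n})/r_n$. Theorem~\ref{thm:C} gives
\[
\frac1{d^l+1}\sum_i|\lambda_i-\chi|\le\frac{C_d}{\sqrt l}.
\]
So the proportion of indices with $\lambda_i\le\alpha$ is at most $C_d/((\chi-\alpha)\sqrt l)$. The other indices give repelling, hence simple, fixed points. They define distinct elements of $\mathrm P_l$ with $\lambda(f_n,p_{i,n})>\alpha r_n$ $\omega$-almost surely. This proves (1).

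\smallskip
Suppose $\chi=0$. Conjugate the $f_n$ by complex matrices representing the change of coordinate in Proposition~\ref{prop:segment}; multipliers are unchanged. Fix $l$ and apply Proposition~\ref{prop:annuli}. Its part (3) gives $d\ge4$ and $q\le(d/2)^l\le(d-2)^l$.

Let $1<i<q$, and write $k=k_i$. The contraction $\tau_i^{-1}$ maps $\bar J$ onto $\bar J_i\subset J$, so $\tau_i$ has a fixed point $t_i\in J_i$. By \S\ref{sec:limit}, the factorization \eqref{eq:factor} is the limit of complex factorizations
\[
f_n^l(z)=\kappa_{i,n}z^k\prod(1-a_n/z)^{\pm1}\prod(1-z/b_n)^{\pm1}.
\]
Choose $u_n$ with $\kappa_{i,n}u_n^{k-1}=1$. Then $|u_n|^{1/r_n}\to e^{t_i}$ along $\omega$. Since $|a|<e^{t_i}<|b|$ and $r_n\to\infty$, the complex numbers $a_n/u_n$ and $u_n/b_n$ tend to $0$. Therefore, along $\omega$,
\[
u_n^{-1}f_n^l(u_nz)\longrightarrow z^k\quad\text{locally uniformly on }\C^*.
\]
The limit has $|k-1|$ fixed points in $\C^*$, each with multiplier $k$. By Hurwitz's theorem, they give $|k-1|$ elements $(p_n)\in\mathrm P_l$ with
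\[
\lim_\omega\lambda(f_n,p_n)=\tfrac1l\log|k|\le\log(d-2).
\]
These satisfy $|p_n|^{1/r_n}\to e^{t_i}$, so different indices $i$ give different elements. Their total number is at least
\[
\sum_{1<i<q}(|k_i|-1)\ge d^l-|k_1|-|k_q|-q\ge d^l-3(d-2)^l.
\]
This exceeds $d^l-(d-1)^l$ for large $l$, which proves (2).
\end{proof}

\subsection{Finiteness of multiplier scales}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N=2d-1\ge3$. Suppose that $(p_{i,n})\in\mathrm P_{l_i}$, for $1\le i\le N$, have distinct non-trivial scales, and put $x_{i,n}=(f_n^{l_i})'(p_{i,n})$. After reordering, we have along $\omega$
\[
\log|x_{i,n}|\to\infty,\qquad\frac{\log|x_{i+1,n}|}{\log|x_{i,n}|}\to0.
\]
Let $\Phi\in\C[X_1,\dots,X_N]$ be non-zero. At the point $(x_{1,n},\dots,x_{N,n})$, the ratio of any other monomial of $\Phi$ to the lexicographically largest one tends to $0$. Hence $\Phi(x_{1,n},\dots,x_{N,n})\ne0$ $\omega$-almost surely.

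On the other hand, let $X$ be the variety of tuples $(f,p_1,\dots,p_N)$, where $f\in\Rat_d(\C)$ and the $p_i$ are distinct points with $f^{l_i}(p_i)=p_i$. It contains $(f_n,p_{1,n},\dots,p_{N,n})$ $\omega$-almost surely. It has finite fibres over $\Rat_d(\C)$, so $\dim X\le2d+1$. Since $N\ge3$, the three-dimensional group $\PGL_2(\C)$ acts freely on $X$. The multipliers define a morphism $X\to\C^N$ that is constant on orbits, so its image has dimension at most $2d-2<N$. Some non-zero $\Phi$ vanishes on this image, a contradiction.
\end{proof}

\section{Examples}

We illustrate the function $H$ on two maps over $K$.

\begin{example}
Let $\phi(z)=z^2+a/z^3$ with $|a|=e^{-5}$, a member of McMullen's family. Its five finite critical values have norm $e^{-2}$ and carry mass $1$. Their images have norm $e$, and the rest of the postcritical set lies further out. So $H$ is minimal exactly on $\{\zeta_t:-2\le t\le1\}$. For $l=1$, the two branches are $t\mapsto-5-3t$ on $(-2,-1)$ and $t\mapsto2t$ on $(-1,\frac12)$.
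\end{example}

\begin{example}
Let $\phi(z)=z^2+b$ with $|b|=e$. Here $\nu$ has an atom of mass $1$ at $\infty$, and for $t\ge0$,
\[
H(\zeta_t)=-\sum_{k\ge1}2^{-k}\min(t,2^{k-1}).
\]
For $t\ge1$, the only preimage of $\zeta_t$ is $\zeta_{t/2}$, and one finds $LH-H=\frac12$. The function $H$ is unbounded below. This shows why the hypothesis $\chi=0$ is needed for the existence of a minimum in Proposition~\ref{prop:segment}.
\end{example}

\end{document}
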